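\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.} }{\hfill$\Box$\medskip}
\def\IC{{\mathbb C}}
\def\cA{{\cal A}}
\def\cH{{\cal H}}
\def\cI{{\cal I}}
\def\Rat{{\rm Rat}}
\def\tr{{\rm tr}\,}
\def\la{\langle}
\def\ra{\rangle}

\title{Inscribed Ellipsoids, Spectral Sets, and Rational Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rational dilation problem for a compact set $X\subseteq\IC^n$ asks
whether every commuting tuple of operators having $X$ as a spectral set
dilates to a commuting normal tuple with spectrum in the boundary of $X$.
In three or more variables, negative answers are known for unit balls of
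norms and for particular domains, most recently the tetrablock, the
pentablock and the hexablock. We show that the answer is negative for
\emph{every} compact set with nonempty interior in $\IC^n$, $n\ge3$.
There are always counterexamples of size $6\times6$, and they can be taken
diagonalizable. Larger counterexamples violate the matrix von Neumann
inequality by a factor exceeding $\sqrt n/2$, whatever the shape of $X$.
The proof realizes an ellipsoid inscribed in the Carath\'eodory indicatrix
as a joint numerical range, and uses the points of contact to exclude a
dilation. It applies to any function algebra with three independent bounded
point derivations at one point.
\end{abstract}

\section{Introduction}

Write $M_{p,q}$ for the complex $p\times q$ matrices, $M_p=M_{p,p}$, and
$|\cdot|$ for the Euclidean norm. A tuple $T=(T_1,\dots,T_n)$ of bounded
operators on a Hilbert space $\cH$ has {\it joint numerical range}
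$$W(T)=\{(\la T_1x,x\ra,\dots,\la T_nx,x\ra): x\in\cH,\ \|x\|=1\}.$$
For compact $X\subseteq\IC^n$, let $\Rat(X)$ consist of the quotients $p/q$
of polynomials such that $q$ has no zero on $X$. Scalar and matrix functions
on $X$ are given the supremum norm. The set $X$ is a {\it spectral set} for a
commuting tuple $T$ if it contains the Taylor spectrum of $T$ and
$\|f(T)\|\le\|f\|$ for all $f\in\Rat(X)$. A {\it rational dilation} of $T$
over $X$ is a commuting normal tuple $U$ with joint spectrum in $X$, together
with an isometry $V$, such that
$$f(T)=V^*f(U)V\qquad\hbox{for all }f\in\Rat(X).$$
We say that {\it rational dilation holds on} $X$ if every tuple having $X$ as
a spectral set has a rational dilation over $X$.

Deciding on which sets this happens is a long-standing problem. The
following theorem collects the principal known cases.

\begin{theorem}\label{known}
\begin{itemize}
\item[{\rm (a)}] Rational dilation holds on the closures of the disk
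{\rm\cite{SNF}}, an annulus {\rm\cite{Ag}}, the bidisk {\rm\cite{An}}, and
the symmetrized bidisk {\rm\cite{AY}}.
\item[{\rm (b)}] It fails on the closures of triply connected planar domains
with analytic boundary {\rm\cite{AHR,DM}}, the tridisk {\rm\cite{Par}}, the
unit ball of any norm on $\IC^n$ with $n\ge3$ {\rm\cite{Pa1,Pi}}, the
tetrablock {\rm\cite{MR}}, and the pentablock and hexablock {\rm\cite{HP}}.
\end{itemize}
\end{theorem}

The last three domains were settled in 2026, and \cite{GMPP} transfers the
tetrablock example to a further family of domains from $\mu$-synthesis.
These results leave open whether some bounded domain in three or more
variables has the good behavior of the two domains in $\IC^2$ listed in (a).

The question can be put in the language of operator systems. If $X$ is a
spectral set for $T$, then $f+\bar g\mapsto f(T)+g(T)^*$ is a unital positive
map on $\Rat(X)+\overline{\Rat(X)}$. Arveson's theorem identifies dilation
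with complete positivity of this map; see \cite{Ar,Pa2}.

\begin{theorem}\label{arv}
Let $X$ be a spectral set for $T$. The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $T$ has a rational dilation over $X$.
\item[{\rm (b)}] $T$ has a rational dilation with spectrum in the Shilov
boundary of $\Rat(X)$.
\item[{\rm (c)}] The map $f+\bar g\mapsto f(T)+g(T)^*$ is completely positive.
\item[{\rm (d)}] $\|F(T)\|\le\|F\|$ for every matrix $F$ with entries in
$\Rat(X)$.
\end{itemize}
\end{theorem}

Only the elementary implication (a) $\Rightarrow$ (d) will be needed.

Li and Poon \cite{LP} compared positivity with complete positivity on the
operator system spanned by $I,A,A^*$ for a matrix $A$. To separate the two,
they inscribe an elliptical disk in $W(A)$ and realize it as $W(B)$ with
$B\in M_2$. The inclusion $W(B)\subseteq W(A)$ gives positivity, and the
points where the two boundaries touch obstruct a dilation of $B$. Our proof has
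a similar configuration in the tangent space at a point of $X$. The Carath\'eodory
indicatrix takes the place of $W(A)$, and its largest inscribed ellipsoid
takes the place of the elliptical disk. This settles the problem in all
dimensions $n\ge3$. Put
$$\kappa_n=\sqrt{\frac{\lfloor (n+1)^2/4\rfloor}{n}}>\frac{\sqrt n}{2},
\qquad\hbox{so that}\quad \kappa_1=\kappa_2=1,\quad \kappa_3=\frac2{\sqrt3}.$$

\begin{theorem}\label{main}
Let $n\ge3$, and let $X\subseteq\IC^n$ be a compact set with an interior
point $a$. Then rational dilation fails on $X$. More precisely, $X$ is a
spectral set for commuting tuples $T$ of each of the following kinds.
\begin{itemize}
\item[{\rm (a)}] $T$ consists of $6\times6$ matrices, has joint spectrum
$\{a\}$, and satisfies
$$\sup\{\|F(T)\|:F\in M_3(\Rat(X)),\ \|F\|\le1\}\ge 2/\sqrt3 .$$
\item[{\rm (b)}] $T$ consists of diagonalizable $6\times6$ matrices, has six
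distinct joint eigenvalues in a prescribed neighborhood of $a$, and has no
rational dilation over $X$.
\item[{\rm (c)}] $T$ consists of matrices, no tuple $S^{-1}TS$ with
$\|S\|\,\|S^{-1}\|<\kappa_n$ has a rational dilation over $X$, and $T$ has no
rational dilation over $a+\lambda(X-a)$ for $0<\lambda<\kappa_n$.
\end{itemize}
\end{theorem}

No convexity, symmetry or boundary regularity is assumed. By Theorem
\ref{known}(a), the hypothesis $n\ge3$ cannot be weakened.

Several ingredients are borrowed. Square-zero tuples were introduced into
this subject by Parrott \cite{Par}. Their relation to the Carath\'eodory
metric was developed by Misra and Sastry \cite{MS} and by Paulsen \cite{Pa1},
and they are also the tool of \cite{MR}. The comparison of a norm with a
Euclidean norm, followed by a test with anticommuting operators, comes from
the work of Paulsen and Pisier on unit balls; see \cite{Pa1} and
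\cite[Chapter 3]{Pi}. There the domain coincides with its indicatrix at the
origin, so linear test functions suffice. On a general domain the indicatrix
gives no adequate control of linear functions. The new step is Theorem
\ref{lift}, which replaces the coordinates by nonlinear functions built from
the points of contact, with the same bound as for a unit ball.

Section 2 contains this step and the other preparations. In Section 3 we
prove Theorem \ref{main}, apply it to varieties and to realization formulas,
and record an obstruction that remains in two variables.

\section{Basic results}

Throughout this section, $\cA$ is a unital algebra of bounded complex
functions on a set $X$, with the supremum norm, and $a\in X$. A {\it bounded
point derivation} at $a$ is a bounded linear functional $d$ on $\cA$ with
$d(fg)=f(a)d(g)+g(a)d(f)$. Fix linearly independent bounded point derivations
$\delta_1,\dots,\delta_r$ at $a$, and regard
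$\delta(f)=(\delta_1(f),\dots,\delta_r(f))$ as a column vector. Define
\begin{align*}
K&=\hbox{the closure of }\{\delta(f):f\in\cA,\ f(a)=0,\ \|f\|\le1\},\\
\cI&=\Big\{x\in\IC^r:\Big|\sum_iw_ix_i\Big|\le1\hbox{ for all }w\in K\Big\}.
\end{align*}
The map $\delta$ is bounded, is onto $\IC^r$, and vanishes on constants.
Hence $K$ is a compact, convex, balanced neighborhood of $0$. We call its
polar $\cI$ the {\it indicatrix}. When the $\delta_i$ are the partial
derivatives at a point of a bounded domain and $\cA$ consists of all bounded
holomorphic functions, $\cI$ is the closed unit ball of the Carath\'eodory
metric.

Given $C_1,\dots,C_r\in M_{p,q}$, set
\begin{equation}\label{pi}
N_i=\begin{pmatrix}0&C_i\\0&0\end{pmatrix}\in M_{p+q},\qquad
\pi(f)=f(a)I+\sum_{i=1}^r\delta_i(f)N_i .
\end{equation}
Since $N_iN_l=0$ for all $i,l$, the map $\pi$ is a bounded unital
homomorphism. Its contractivity is a numerical range inclusion. The
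equivalence of (a) and (b) below is known \cite{MS,Pa1}; the short proof is
given for the reader's convenience.

\begin{proposition}\label{incl}
The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $\|\pi(f)\|\le\|f\|$ for all $f\in\cA$.
\item[{\rm (b)}] $\|\sum_iw_iC_i\|\le1$ for all $w\in K$.
\item[{\rm (c)}] $W(N_1,\dots,N_r)\subseteq\frac12\cI$.
\end{itemize}
\end{proposition}

\begin{proof}
The numerical radius of $\sum w_iN_i$ equals $\frac12\|\sum w_iC_i\|$, so (b)
and (c) are equivalent. Applying (a) to functions that vanish at $a$ gives (b).

Assume (b). Extend $\delta$ and $\pi$ by continuity to the uniform closure of
$\cA$; this does not change $K$. Let $\|f\|<1$ and $b=f(a)$. The function
$h=(f-b)/(1-\bar bf)$ lies in the closure, vanishes at $a$, and has norm at
most $1$. So $\pi(h)$ is a contraction by (b). By von Neumann's inequality,
$\pi(f)=(\pi(h)+bI)(I+\bar b\pi(h))^{-1}$ is a contraction too.
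\end{proof}

Next we exhibit matrices for which this joint numerical range is a Euclidean
ball. Let $e_1,\dots,e_r$ be the standard basis of $\IC^r$. The exterior
power $\Lambda^k\IC^r$ has the orthonormal basis $e_J$, indexed by the
$k$-element subsets $J$ of $\{1,\dots,r\}$. For $0\le k\le r-1$ define
\begin{equation}\label{wedge}
C_i:\Lambda^k\IC^r\to\Lambda^{k+1}\IC^r,\qquad C_i\xi=e_i\wedge\xi .
\end{equation}
If $r=3$ and $k=1$, then in suitable orthonormal bases
$$\sum_iw_iC_i=\begin{pmatrix}0&-w_3&w_2\\ w_3&0&-w_1\\ -w_2&w_1&0\end{pmatrix}.$$

\begin{proposition}\label{ext}
The matrices in {\rm(\ref{wedge})} have the following properties.
\begin{itemize}
\item[{\rm (a)}] $\|\sum_iw_iC_i\|=|w|$ for all $w\in\IC^r$.
\item[{\rm (b)}] $W(N_1,\dots,N_r)=\{x\in\IC^r:|x|\le\frac12\}$.
\item[{\rm (c)}] $\|\sum_iC_i\otimes C_i\|\ge\sqrt{(k+1)(r-k)}$.
\end{itemize}
\end{proposition}

\begin{proof}
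(a) The operator in question is $\xi\mapsto w\wedge\xi$. After a unitary
change of basis in $\IC^r$, we may take $w=|w|e_1$. Now $C_1$ is a nonzero
partial isometry, and (a) follows.

(b) The joint numerical range consists of the points
$(\la C_i\xi,\eta\ra)_i$ with $|\xi|^2+|\eta|^2=1$. By (a), such a point has
norm at most $|\xi||\eta|\le\frac12$. Given a unit vector $w$, choose unit
vectors $\xi,\eta$ with $\bar w\wedge\xi=\eta$. Then
$x=(\la C_i\xi,\eta\ra)_i$ satisfies $|x|\le1$ and $\la x,w\ra=1$, so $x=w$.
Rescaling $\xi$ and $\eta$ produces $tw$ for every $0\le t\le\frac12$.

(c) Let $\omega_k=\sum_{|J|=k}e_J\otimes e_J$. The operator $C_i\otimes C_i$
sends $e_J\otimes e_J$ to $e_{J\cup\{i\}}\otimes e_{J\cup\{i\}}$ if
$i\notin J$, because the two signs cancel, and to $0$ otherwise. Thus
$(\sum C_i\otimes C_i)\omega_k=(k+1)\omega_{k+1}$. It remains to note that
$$\frac{|\omega_{k+1}|^2}{|\omega_k|^2}
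=\binom r{k+1}\Big/\binom rk=\frac{r-k}{k+1}.$$
\end{proof}

The next result is John's theorem \cite{J} for complex scalars. It chooses
coordinates in which the Euclidean unit ball is the largest ellipsoid inside
$\cI$, and it supplies enough points of contact.

\begin{proposition}\label{john}
After replacing $\delta$ by $L\delta$ for a suitable invertible $L\in M_r$,
we have $|w|\le1$ for all $w\in K$, and there are unit vectors
$u_1,\dots,u_m\in K$ and numbers $c_1,\dots,c_m>0$ such that
\begin{equation}\label{dec}
\sum_{j=1}^mc_ju_ju_j^*=I_r,\qquad \sum_{j=1}^mc_j=r.
\end{equation}
\end{proposition}

\begin{proof}
The positive semidefinite matrices $Q$ with $w^*Qw\le1$ on $K$ form a compact
set, which contains a positive definite matrix. Choose $Q$ in it with the
largest determinant, and take $L=Q^{1/2}$. We may then assume that $Q=I$. The
set $E$ of unit vectors in $K$ is compact, and it is nonempty by maximality.

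Suppose $I/r$ is not in the convex hull of $\{uu^*:u\in E\}$. Separation
gives a Hermitian $H$ and a real $s$ with $u^*Hu<s<(\tr H)/r$ for $u\in E$.
Replacing $H$ by $H-sI$, we may take $s=0$. Then $w^*Hw<0$ on a neighborhood
of $E$, while $|w|$ stays below a constant less than $1$ on the rest of $K$.
For small $\varepsilon>0$, the matrix $I+\varepsilon H$ therefore satisfies
the constraint and has determinant greater than $1$, a contradiction. This
proves the first identity in (\ref{dec}). The second follows by taking traces.
\end{proof}

Each point of contact is nearly attained by a function of norm at most one.
We combine these functions with the weights $c_j$. The estimate below is the
one familiar from the Kadec--Snobar bound for projection constants \cite{KS}.

\begin{theorem}\label{lift}
Let $\delta$ be normalized as in Proposition {\rm\ref{john}}. For every
$\varepsilon>0$ there is $g=(g_1,\dots,g_r)\in\cA^r$ such that
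$$g(a)=0,\qquad \big(\delta_i(g_l)\big)_{i,l}=I_r,\qquad
\sup_{x\in X}|g(x)|\le\sqrt r+\varepsilon .$$
\end{theorem}

\begin{proof}
Choose $f_j\in\cA$ with $f_j(a)=0$ and $\|f_j\|\le1$, so that $\delta(f_j)$
is close to $u_j$. Put
$$h=\sum_{j=1}^mc_jf_j\,\bar u_j\in\cA^r .$$
For $x\in X$ and a unit vector $y\in\IC^r$, (\ref{dec}) gives
$$|\la h(x),y\ra|\le\sum_jc_j|\la u_j,\bar y\ra|
\le\Big(\sum_jc_j\Big)^{1/2}\Big(\sum_jc_j|\la u_j,\bar y\ra|^2\Big)^{1/2}
=\sqrt r .$$
So $|h(x)|\le\sqrt r$ on $X$, for any choice of the $f_j$. The matrix
$D=(\delta_i(h_l))_{i,l}$ equals $\sum_jc_j\delta(f_j)u_j^*$. By (\ref{dec})
we can make $D$ as close to $I_r$ as we wish. Then $g=(D^t)^{-1}h$ has the
required properties.
\end{proof}

\section{Spectral sets without dilations}

We begin with a statement about function algebras. For a matrix $F$ over
$\cA$, let $\pi(F)$ be the block matrix obtained by applying $\pi$ to each
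entry.

\begin{theorem}\label{alg}
Let $\cA$ be a unital algebra of bounded functions with $r$ linearly
independent bounded point derivations at $a$, and let $0\le k\le r-1$. There
is a contractive homomorphism $\pi$ of the form {\rm(\ref{pi})}, into
matrices of size $\binom{r+1}{k+1}$, such that
$$\sup_F\|\pi(F)\|\ge\sqrt{\frac{(k+1)(r-k)}{r}} .$$
Here $F$ runs over the $\binom r{k+1}\times\binom rk$ matrices over $\cA$
with $F(a)=0$ and $\|F\|\le1$. In particular, $k$ can be chosen so that
$\|\pi\|_{\rm cb}\ge\kappa_r$.
\end{theorem}

\begin{proof}
Normalize $\delta$ as in Proposition \ref{john}, and define $\pi$ by
(\ref{pi}) and (\ref{wedge}). Since $K$ lies in the Euclidean unit ball,
$\cI$ contains that ball. Proposition \ref{ext}(b) gives
$W(N_1,\dots,N_r)\subseteq\frac12\cI$. So $\pi$ is contractive by Proposition
\ref{incl}.

Take $g$ from Theorem \ref{lift}, and let $G=\sum_lg_lC_l$. Then $G(a)=0$,
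and Proposition \ref{ext}(a) shows that
$$\|G\|=\sup_{x\in X}|g(x)|\le\sqrt r+\varepsilon .$$
On the other hand $\pi(g_l)=N_l$. By Proposition \ref{ext}(c),
$$\|\pi(G)\|=\Big\|\sum_lC_l\otimes N_l\Big\|
=\Big\|\sum_lC_l\otimes C_l\Big\|\ge\sqrt{(k+1)(r-k)} .$$
Put $F=G/(\sqrt r+\varepsilon)$ and let $\varepsilon\to0$. Finally, the
largest value of $(k+1)(r-k)$ is $\lfloor(r+1)^2/4\rfloor$.
\end{proof}

Now let $X\subseteq\IC^n$ be bounded, with an interior point $a$. Let $\cA$
be an algebra of bounded functions on $X$ which are holomorphic in the
interior, and suppose that $\cA$ contains the polynomials. For linearly
independent $v_1,\dots,v_r\in\IC^n$, the directional derivatives
$\delta_i(f)=\partial_{v_i}f(a)$ are linearly independent. They are bounded
by the Cauchy estimates. The normalization in Proposition \ref{john} merely
changes the vectors $v_i$. With $N_i$ as in Theorem \ref{alg}, the matrices
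\begin{equation}\label{tuple}
T_l=a_lI+\sum_{i=1}^r(v_i)_l\,N_i,\qquad l=1,\dots,n,
\end{equation}
commute, have joint spectrum $\{a\}$, and satisfy $f(T)=\pi(f)$ for
$f\in\cA$. These tuples are not diagonalizable, but they can be perturbed.

\begin{theorem}\label{diag}
Let $X$, $a$ and $\cA$ be as above, with $n\ge3$. There is a commuting tuple
$T'$ of diagonalizable $6\times6$ matrices, with six distinct joint
eigenvalues in a prescribed neighborhood of $a$, such that
$\|f(T')\|\le\|f\|$ for all $f\in\cA$, while $\|F(T')\|>1$ for some
$F\in M_3(\cA)$ with $\|F\|<1$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{alg} with $r=3$ and $k=1$. Since $2/\sqrt3>1$, there are
$0<t<1$ and $F\in M_3(\cA)$ with $F(a)=0$, $\|F\|<1$ and $t\|\pi(F)\|>1$.

Let $e_0,e_1,e_2,e_3$ be the standard basis of $\IC^4$, and put
$$B_i(s)=e_i(e_0+se_i)^*,\qquad i=1,2,3,\quad s\ge0 .$$
For $s>0$ these matrices are diagonal in the basis $e_0',e_1,e_2,e_3$, where
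$e_0'=e_0-s^{-1}(e_1+e_2+e_3)$. Indeed, $B_i(s)e_i=se_i$, and $B_i(s)$
annihilates the other three basis vectors. Define $N_i(s)$ on
$\Lambda^2\IC^4$ by
$$N_i(s)(x\wedge y)=B_i(s)x\wedge y+x\wedge B_i(s)y .$$
For $s>0$ the $N_i(s)$ are simultaneously diagonalizable. Their joint
eigenvalues are the six points of $\IC^3$ with one or two coordinates equal
to $s$ and the others zero. For $s=0$, the operator $N_i(0)$ annihilates
$\Lambda^2\IC^3$ and sends $e_0\wedge\xi$ to $e_i\wedge\xi$ for
$\xi\in\IC^3$. Thus $N_i(0)=N_i$.

Let $T(s)$ be given by (\ref{tuple}) with $tN_i(s)$ in place of $N_i$. The
Cauchy integral formula on a fixed polydisk about $a$ shows that
$f(T(s))\to f(T(0))$ as $s\to0$, uniformly for $f$ in the unit ball of $\cA$.
If $f(a)=0$, then $f(T(0))=t\pi(f)$. Hence, for all small $s>0$, we have
$\|F(T(s))\|>1$, and $\|f(T(s))\|\le\|f\|$ whenever $f(a)=0$. The M\"obius
transformation in the proof of Proposition \ref{incl} removes the condition
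$f(a)=0$. Take $T'=T(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cA=\Rat(X)$. Part (a) follows from Theorem \ref{alg} and (\ref{tuple})
with $r=3$ and $k=1$. Part (b) follows from Theorems \ref{diag} and \ref{arv}.

For (c), take $r=n$ and the best $k$ in Theorem \ref{alg}. There are matrix
functions $F$ with $F(a)=0$ and $\|F\|\le1$ for which $\|F(T)\|$ is at least
any given number below $\kappa_n$. If $S^{-1}TS$ has a rational dilation over
$X$, then $\|F(T)\|\le\|S\|\,\|S^{-1}\|$ for each such $F$. So
$\|S\|\,\|S^{-1}\|\ge\kappa_n$.

Next, the function $F_\lambda(z)=F(a+(z-a)/\lambda)$ has norm at most $1$ on
$a+\lambda(X-a)$, and $F_\lambda(T)=F(T)/\lambda$ by (\ref{pi}). A rational
dilation of $T$ over $a+\lambda(X-a)$ thus forces $\lambda\ge\kappa_n$.
\end{proof}

Theorem \ref{main} contains every case of Theorem \ref{known}(b) in three or
more variables. It applies equally to the symmetrized polydisks in $\IC^n$,
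$n\ge3$, and to every bounded domain of dimension at least three that arises
in $\mu$-synthesis.

\begin{remark}\rm
For square-zero tuples, the order $\sqrt n$ in Theorem \ref{main}(c) is the
best that holds for all $X$. Suppose the closed unit polydisk is a spectral
set for a tuple $N$ of the form (\ref{pi}). Then $\|N_i\|\le1$, so
$\sum_i\|N_i/\sqrt n\|^2\le1$. This condition implies that $N/\sqrt n$ has a
commuting unitary power dilation \cite[Section I.9]{SNF}. Hence $N$ has a
rational dilation over the polydisk of radius $\sqrt n$. Moreover,
$N/\sqrt n=S^{-1}NS$ for $S=\sqrt n\,I_p\oplus I_q$, and
$\|S\|\,\|S^{-1}\|=\sqrt n$.
\end{remark}

Interior points were used only to provide derivations. Singular points of
curves and surfaces can serve the same purpose.

\begin{corollary}
Let $V$ be an analytic subset of an open set in $\IC^n$ whose Zariski tangent
space at $a$ has dimension at least three. Then rational dilation fails, for
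$6\times6$ matrices, on every compact $X\subseteq\IC^n$ that contains a
neighborhood of $a$ in $V$.
\end{corollary}

\begin{proof}
Take a small open ball $B$ about $a$ such that $V\cap B$ is closed in $B$ and
contained in $X$. By Cartan's Theorem B and the open mapping theorem (see
\cite{GR}), every bounded holomorphic function $f$ on $V\cap B$ has a
holomorphic extension $\tilde f$ to $B$ satisfying
$|\nabla\tilde f(a)|\le M\sup_{V\cap B}|f|$, with $M$ independent of $f$.

Let $v$ be in the Zariski tangent space and $f\in\Rat(X)$. Since $f-\tilde f$
vanishes on $V$ near $a$, we have $\partial_vf(a)=\partial_v\tilde f(a)$. So
$f\mapsto\partial_vf(a)$ is a bounded point derivation on $\Rat(X)$.
Independent vectors give independent derivations. Now use Theorem \ref{alg}
and (\ref{tuple}) with $r=3$ and $k=1$.
\end{proof}

\begin{corollary}
If the bounded point derivations of $\cA$ at some point form an infinite
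dimensional space, then $\cA$ has a contractive representation that is not
completely bounded. This applies to $H^\infty(\Omega)$ for every bounded
domain $\Omega$ in an infinite dimensional complex Banach space.
\end{corollary}

\begin{proof}
Take the direct sum over $r$ of the homomorphisms in Theorem \ref{alg}, and
note that $\kappa_r\to\infty$. In the second assertion, directional
derivatives provide the derivations.
\end{proof}

On the disk and the bidisk, every holomorphic function with contractive
matrix values has an Agler decomposition in terms of scalar test functions.
From dimension three on, no family of scalar test functions has this property.

\begin{corollary}
Let $\Omega\subseteq\IC^n$ be a bounded domain, $n\ge3$. There are points
$z_1,\dots,z_6\in\Omega$ and a holomorphic $F:\Omega\to M_3$ with $\|F\|<1$
such that the block matrix $[I-F(z_i)F(z_j)^*]_{i,j}$ lies outside the closed
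convex cone generated by the matrices
$$\big[(1-\psi(z_i)\overline{\psi(z_j)})P_{ij}\big]_{i,j},$$
where $\psi\in H^\infty(\Omega)$, $\|\psi\|\le1$, and $[P_{ij}]\in M_6(M_3)$
is positive semidefinite.
\end{corollary}

\begin{proof}
Apply Theorem \ref{diag} to $H^\infty(\Omega)$, and let the $z_i$ be the
joint eigenvalues of $T'$. There is a basis $y_1,\dots,y_6$ with
$f(T')^*y_j=\overline{f(z_j)}\,y_j$ for all $f$. Put $k_{ij}=\la y_j,y_i\ra$.
For a scalar or matrix function $G$, the inequality $\|G(T')\|\le1$ is
equivalent to $[(I-G(z_i)G(z_j)^*)k_{ij}]\ge0$. This holds for each $\psi$.
By the Schur product theorem, multiplying the $(i,j)$ block by $k_{ij}$ maps
the whole cone into the positive semidefinite matrices. It does not do so for
$[I-F(z_i)F(z_j)^*]$, since $\|F(T')\|>1$.
\end{proof}

We do not classify the sets in $\IC^2$ on which rational dilation holds.
There $\kappa_2=1$, and the position of the points of contact matters, as it
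does in \cite{LP}. We close with the resulting geometric condition. Identify
the complex lines through $0$ in $\IC^2$ with the points of the Riemann sphere.

\begin{proposition}
Let $a$ be an interior point of a compact set $X\subseteq\IC^2$, and let
$\cI$ be the indicatrix of $\Rat(X)$ at $a$. Suppose a Hermitian ellipsoid
centered at $0$ and contained in $\cI$ touches $\partial\cI$ in four complex
lines that do not lie on one circle of the Riemann sphere. Then rational
dilation fails on $X$ for a pair of $3\times3$ matrices.
\end{proposition}

\begin{proof}
Change coordinates so that the ellipsoid is the unit ball. Then $K$ lies in
the unit ball. The complex conjugates of four unit contact vectors, one from
each line, are unit vectors $u_1,\dots,u_4\in K$. The homomorphism $\pi$
given by (\ref{wedge}) with $r=2$ and $k=0$ is contractive, and
$\sum w_iC_i$ is the column $w$.

Let $P=\sum_ju_ju_j^*$ and $y_j=P^{-1/2}u_j$. For a unit vector $y$ we have
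$\sum_j|\la y_j,y\ra|^2=1$. The four terms cannot be equal, since otherwise
the lines $\IC u_j$ would lie on one circle. By the Cauchy--Schwarz inequality
and compactness,
$$\theta=\max_{|y|=1}\sum_j|\la y_j,y\ra|<2 .$$
Choose $f_j\in\Rat(X)$ with $f_j(a)=0$, $\|f_j\|\le1$ and $\delta(f_j)$ close
to $u_j$. The column $G=\sum_jf_j\bar y_j$ has $\|G\|\le\theta$. But
$\|\pi(G)\|$ is as close as we wish to $|\sum_j\bar y_j\otimes u_j|$. This is
the Hilbert--Schmidt norm of $\sum_ju_jy_j^*=P^{1/2}$, which equals
$(\tr P)^{1/2}=2$. So the pair (\ref{tuple}) violates Theorem \ref{arv}(d).
\end{proof}

\end{document}
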